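# A short proof of the Pilyugin–Tikhomirov theorems on robust shadowing of flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilyugin and Tikhomirov announced four theorems stating that $C^1$-robust shadowing of a vector field implies structural stability. We give a short proof of all four. The main step encodes a nontransverse connection by one linear form. After one flow-box perturbation, this form would have to be both zero and nonzero on a shadowing orbit. The same argument covers rest points and closed orbits.

## 1. Introduction

### The theorem

Let $M$ be a closed Riemannian manifold. Vector fields are $C^1$, and their convergence and interiors refer to the $C^1$ topology. We write $\phi_t$ for the flow, and $O(x)$, $O^\pm(x)$ for orbits and half-orbits.

A *$d$-pseudotrajectory* is a map $g:\mathbb R\to M$ with $\operatorname{dist}(\phi_t g(s),g(s+t))<d$ for all $s$ and all $|t|\le1$. A *reparametrization* is an increasing homeomorphism $h$ of $\mathbb R$ with $h(0)=0$.

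- $X\in\mathrm{OrientSh}$ if for each $\varepsilon>0$ there is $d>0$ such that every $d$-pseudotrajectory $g$ admits a point $x$ and a reparametrization $h$ with $\operatorname{dist}(\phi_{h(t)}x,g(t))<\varepsilon$ for all $t$.
- $X\in\mathrm{LipSh}$ if, for some $\mathcal L$ and all small $d$, this holds with $\varepsilon=\mathcal Ld$ and with all difference quotients of $h$ within $\mathcal Ld$ of $1$.
- $X\in\mathrm{OrbitSh}$ if in the first definition we ask only that the closures of $O(x)$ and $g(\mathbb R)$ be at Hausdorff distance less than $\varepsilon$.

Thus $\mathrm{LipSh}\subset\mathrm{OrientSh}\subset\mathrm{OrbitSh}$. Let $\mathcal S$ be the set of structurally stable fields and $\mathcal N$ the set of nonsingular fields.

The *leading* stable (unstable) eigenvalues at a hyperbolic rest point are the stable (unstable) eigenvalues closest to the imaginary axis. A field belongs to $\mathcal B$ if it has hyperbolic rest points $p,q$, possibly equal, such that:

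- the leading stable eigenvalues at $p$ are a single simple nonreal conjugate pair;
- the same holds for the leading unstable eigenvalues at $q$;
- $W^u(p)$ and $W^s(q)$ have a nontransverse intersection.

**Theorem** (Theorems 1–4 of [1]).

1. $\operatorname{Int}^1(\mathrm{OrbitSh})\cap\mathcal N\subset\mathcal S$.
2. $\operatorname{Int}^1(\mathrm{OrientSh}\setminus\mathcal B)\subset\mathcal S$.
3. $\operatorname{Int}^1(\mathrm{LipSh})\subset\mathcal S$.
4. If $\dim M\le3$, then $\operatorname{Int}^1(\mathrm{OrientSh})\subset\mathcal S$.

Part 2 is the central statement. The converse inclusion $\mathcal S\subset\mathrm{LipSh}$ is due to Pilyugin [11].

### Previous proofs

The note [1] contains no proofs. Pilyugin and Tikhomirov proved part 2 in [2]. There they also discuss the proof of part 1 and show that $\mathcal B$ cannot be omitted. Tikhomirov proved parts 3 and 4 in [3]. These papers extend work of Lee and Sakai [4] and of Pilyugin, Rodionova and Sakai [5]. See also the monograph [12].

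Later, Palmer, Pilyugin and Tikhomirov [6] proved the stronger statement $\mathrm{LipSh}=\mathcal S$. Gan, Li and Tikhomirov [7] proved that fields in $\operatorname{Int}^1(\mathrm{OrientSh})$ are $\Omega$-stable.

The simplest proof of part 2 that I know is the one in [2]. It reduces the problem to the Kupka–Smale property by Gan's theorem, stated below. After linearizing, it makes three successive perturbations: one restores the tangency, one makes an invariant manifold affine, and one puts that manifold in general position. It then treats separately rest points (in two subcases), closed orbits with a real leading multiplier, and closed orbits with complex leading multipliers. The tools are the Grobman–Hartman theorem, transit-time estimates and cones.

### What is new

The statements are known. The simplifications are these.

- We keep track of one linear form instead of an invariant manifold. A single explicit change of a transit map replaces the three perturbations (Lemma 6).
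- One limit (Lemma 5) and a short contradiction (Lemma 7) replace the separate transit-time and cone arguments. They serve for both parts 1 and 2.
- Hyperbolicity of rest points and closed orbits has one proof, with no cases according to eigenvalues (Lemma 4).
- The additional arguments for parts 3 and 4 use no perturbation at all.

I keep several ideas from [2, 4, 5]: the reduction to Gan's theorem, local linearization, pseudotrajectories with one jump, multipliers with rational arguments, and the use of the no-cycle property for orbital shadowing. Passing from Lipschitz shadowing to the variational equation is an idea used in [6]. No lemma about shadowing is quoted from any of these papers.

### Quoted results

A *critical element* is a rest point or a closed orbit. A field is *Kupka–Smale* if its critical elements are hyperbolic and their stable and unstable manifolds meet transversally. Besides textbook hyperbolic theory, we use two results, neither of which concerns shadowing.

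**Gan's theorem** [8]. *Every $C^1$-open set of Kupka–Smale fields is contained in $\mathcal S$.* (This is elementary when $\dim M=1$.)

**The Gan–Wen theorem** [9]. *If $X$ is nonsingular and all closed orbits of all fields near $X$ are hyperbolic, then $X$ satisfies Axiom A and the no-cycle condition.*

Gan's theorem is used exactly as in [2, 3]. The Gan–Wen theorem is needed only for part 1.

The four sets in the Theorem are open. So it suffices to show that they consist of Kupka–Smale fields.

## 2. Preliminaries

We use three elementary facts without further comment.

- A concatenation of orbit arcs, with durations bounded below and jumps at most $\delta$, is an $O(\delta)$-pseudotrajectory.
- Points converging to a point of a cross-section can be slid onto that section by flowing for times tending to $0$.
- The classes defined above are invariant under $X\mapsto-X$.

A *connection from $p$ to $q$* is a point $z\in W^u(p)\cap W^s(q)$, where $p,q$ are hyperbolic critical elements, possibly equal. If it is nontransverse, then $z\notin p\cup q$ and neither manifold is open in $M$.

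A *sheet* of an invariant manifold at $z$ is a small neighbourhood of $z$ in the intrinsic topology of that manifold. A sequence $x_j$ *follows* $z$ if
$$x_j\to z\qquad\text{and}\qquad \sup_{t\ge0}\operatorname{dist}(\phi_tx_j,O^+(z))\to0 .$$

**Lemma 1.** *If $x_j$ follows $z\in W^s(q)$, then every sheet of $W^s(q)$ at $z$ contains $x_j$ for large $j$.*

*Proof.* Take an open set $V\supset q$ such that every forward orbit contained in $V$ lies in $W^s_{\rm loc}(q)$. Take $T$ with $\phi_T(\overline{O^+(z)})\subset V$. For large $j$ we have $\phi_T(O^+(x_j))\subset V$. So $x_j$ converges to $z$ within the embedded submanifold $\phi_{-T}W^s_{\rm loc}(q)$. ∎

Our perturbation tool is a version of the standard flow-box lemma of Pugh and Robinson [10]. It is quoted in [2], and we prove it in the Appendix.

Let $\Sigma$ be a small smooth closed disc transverse to $X$, with coordinates $y$ centred at $0$. Suppose that $(t,y)\mapsto\phi_t(y)$ embeds $[0,\tau]\times\Sigma$ in a chart of $M$.

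**Lemma 2.** *Let $X_j\to X$, with flows $\phi^j$. Let $\sigma_j:(\Sigma,a_j)\to(\Sigma,b_j)$ be $C^1$ germs with $a_j,b_j\to0$ and $D\sigma_j(a_j)\to I$. For large $j$ there are fields $Y_j\to X$, equal to $X_j$ outside the box $Q_j=\phi^j_{[0,\tau]}(\Sigma)$, such that the $Y_j$-orbit of each $y\in\Sigma$ near $a_j$ crosses $Q_j$ and exits at $\phi^j_\tau(\sigma_j(y))$.*

Call a rest point *linear* if the field is $x\mapsto Lx$ in a chart centred there. Call a closed orbit *linear* if, in suitable coordinates on a cross-section, its return map is a linear map $A$ near $0$.

**Lemma 3.** *Let $p$ be a critical element of $X$. Take matrices $L_j\to DX(p)$ if $p$ is a rest point, or $A_j\to Df(0)$ if $p$ is a closed orbit with return map $f$. There are fields $X_j\to X$, equal to $X$ outside any given neighbourhood of $p$, for which $p$ is linear with matrix $L_j$ or $A_j$.*

*Proof.* For a rest point, put $X_j(x)=X(x)+\beta(jx)(L_jx-X(x))$, where $\beta$ is a bump function equal to $1$ near $0$. For a closed orbit, apply Lemma 2 to the constant sequence $X$ and to $\sigma_j=f^{-1}\circ A_j$, in a small box that $p$ crosses once. ∎

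We use one notation for both kinds of linear element $p$. Let $U$ be a small open neighbourhood of $p$.

- For a rest point, put $\Pi=U$ and $A^t=e^{tL}$, with $t\in\mathbb R$.
- For a closed orbit, let $\Pi$ be the part of the cross-section in $U$, and let $t\in\mathbb Z$.

In both cases $\Pi$ is a bounded open neighbourhood of $0$ in a vector space. *As long as it stays in $U$, the orbit of $v\in\Pi$ meets $\Pi$ exactly at the points $A^tv$.* If $p$ is hyperbolic, $E^s$ and $E^u$ denote the stable and unstable subspaces of $A$.

## 3. Critical elements are hyperbolic

**Lemma 4.** *All critical elements of a field in $\operatorname{Int}^1(\mathrm{OrbitSh})$ are hyperbolic.*

*Proof.* Otherwise, by Lemma 3, some field in $\mathrm{OrbitSh}$ has a linear nonhyperbolic critical element. The subspace
$$E=\{v:\ \sup_t|A^tv|<\infty\}$$
is then nonzero. As it is finite-dimensional, there is $C$ with $|A^tv|\le C|v|$ for all $v\in E$ and all $t$.

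Fix a small $v\in E\setminus\{0\}$. For $k\in\mathbb Z$ put $y_k=s_kA^kv$, where $s_k=0$ for $k\le-m$, $s_k=1$ for $k\ge0$, and $s_k$ is affine in between. Then $|y_{k+1}-Ay_k|\le C|v|/m$. So the orbit arcs from $y_k$ to $Ay_k$ form an $O(1/m)$-pseudotrajectory. It passes through $0$ and $v$, and it lies in a compact subset of $U$ independent of $m$.

Orbital shadowing gives full orbits in $U$, the $j$-th of which contains points $u_j,v_j\in\Pi$, with $u_j\to0$ and $v_j\to v$. Then $u_j\in E$ and $v_j=A^{t_j}u_j$. Hence $|v_j|\le C|u_j|\to0$, a contradiction. ∎

Lemma 4 applies to all four sets in the Theorem. It remains to exclude nontransverse connections.

## 4. One linear form

Let $p$ be linear and hyperbolic, with $E^s\ne0$. Let $H$ be the space of linear forms vanishing on $E^u$.

Call $w\in E^s$ *good for $\eta\in H$* if there are a neighbourhood $V$ of $w$ in $E^s\oplus E^u$ and a number $t_0$ such that
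$$\eta(A^tv)\neq0\qquad\text{for all }v\in V,\ t\ge t_0 .$$
The good points form an open subset of $E^s\setminus\{0\}$, invariant under every $A^t$. Call $\eta$ *good* if it has a good point. It then has arbitrarily small good points.

**Lemma 5.** *Good forms are dense in $H$ if either*

(a) *$p$ is a rest point whose leading stable eigenvalue is unique, real and simple; or*

(b) *$p$ is a closed orbit and some power $A^m$, $m\ge1$, is diagonalizable with positive eigenvalues.*

*Proof.* In case (a), put $m=1$ and let $k$ below be real. Let $\mu>0$ be the eigenvalue of $A^m|_{E^s}$ of largest modulus, and let $P$ be the spectral projection onto its eigenspace. Since $\eta\in H$ vanishes on $E^u$,
$$\mu^{-k}\eta(A^{mk+i}v)\longrightarrow\eta(A^iPv)\qquad(k\to\infty;\ i=0,\dots,m-1),$$
uniformly for bounded $v$.

Fix $w=Pw\ne0$. It is good for every $\eta$ that vanishes at none of $w,Aw,\dots,A^{m-1}w$. This excludes only finitely many hyperplanes of $H$. ∎

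Suppose that $z\in\Pi\cap E^u$, $z\neq0$ and $O^-(z)\subset U$. Let $\Delta\subset\Pi$ be a cross-section of the flow through $z$. Then
$$\eta|_{T_z\Delta}\neq0\qquad\text{for every }\eta\in H\setminus\{0\}.\tag{1}$$
Indeed, for a closed orbit $\Delta$ is open in $\Pi$. For a rest point, $T_z\Delta$ is complementary to the vector $Lz\in E^u$.

Call such a pair $(z,\Delta)$ an *$\eta$-flat connection to $q$* if $\eta\ne0$, $z\in W^s(q)$, and $\eta$ vanishes on the intersection of $\Delta$ with a sheet of $W^s(q)$ at $z$. By (1), a flat connection is nontransverse.

**Lemma 6.** *Let $X$ have a nontransverse connection from $p$ to $q$. Let $X_j\to X$ be fields for which $p,q$ are still critical elements and $p$ is linear. Let $D_j$ be any dense subset of the corresponding space $H_j$. For large $j$ there are fields $Y_j\to X$, equal to $X_j$ near $p\cup q$, with an $\eta_j$-flat connection from $p$ to $q$ for some $\eta_j\in D_j$.*

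*Proof.* Centre $\Sigma$ at the given connection $z_0$. Take its box so thin that it meets $\overline{O(z_0)}=p\cup O(z_0)\cup q$ only in $\phi_{[0,\tau]}(z_0)$. By nontransversality, we can choose the coordinates $y=(y_1,y')$ so that $dy_1$ annihilates the tangent spaces at $0$ of both sheets in $\Sigma$.

Compact parts of invariant manifolds depend $C^1$-continuously on the field. So for $X_j$ there are points $a_j\in W^u(p)\cap\Sigma$ and $b_j\in W^s(q)\cap\Sigma$ tending to $0$, at which the tangent spaces of the sheets converge to those for $X$.

The half-orbits $O^-(a_j)$ and $O^+(\phi^j_\tau b_j)$ stay near the corresponding half-orbits for $X$. Hence they meet $Q_j$ only at their initial points, and changing the field in $Q_j$ does not affect them. Shrink the neighbourhood $U$ for $X_j$ so that it misses $Q_j$.

Choose $z_j\in O^-(a_j)\cap\Pi\cap E^u$ with $O^-(z_j)\subset U$. Flowing backward gives a $C^1$ diffeomorphism $\pi_j$ from a neighbourhood of $a_j$ in $\Sigma$ onto a cross-section $\Delta_j\subset\Pi$ through $z_j$.

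The linear map $\eta\mapsto d(\eta\circ\pi_j)(a_j)$ sends $H_j$ into the space of covectors of $\Sigma$ annihilating the unstable sheet at $a_j$. It is injective by (1). Both spaces have dimension $\dim E^s$, so it is onto. We can therefore choose $\eta_j\in D_j$ such that
$$F_j=\eta_j\circ\pi_j\qquad\text{satisfies}\qquad dF_j(a_j)\to dy_1 .$$
Also choose a $C^1$ function $G_j$ near $b_j$ in $\Sigma$ that vanishes on the stable sheet, with $dG_j(b_j)\to dy_1$. Define
$$\sigma_j=(G_j,\ y'-b_j')^{-1}\circ(F_j,\ y'-a_j').$$
Then $\sigma_j(a_j)=b_j$, $D\sigma_j(a_j)\to I$, and $F_j=G_j\circ\sigma_j$.

Let $Y_j$ be given by Lemma 2. In $\Sigma$, its stable sheet of $q$ at $a_j$ is the $\sigma_j$-preimage of the old stable sheet at $b_j$. So $F_j$ vanishes on it. The passage from $\Delta_j$ to $\Sigma$ is unchanged near $z_j$. Hence $(z_j,\Delta_j)$ is $\eta_j$-flat. ∎

**Lemma 7.** *Let $(z,\Delta)$ be $\eta$-flat, and let $w$ be good for $\eta$. There are no $v_j\to w$ and $t_j\ge0$ such that the points $x_j=A^{t_j}v_j$ lie in $\Delta$ and follow $z$.*

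*Proof.* We would have $t_j\to\infty$, since otherwise $z=A^tw\in E^s$ for some $t$. So $\eta(x_j)\neq0$ for large $j$, by goodness. But $\eta(x_j)=0$ for large $j$, by Lemma 1 and flatness. ∎

## 5. Oriented shadowing: parts 2 and 4

Let $w\in W^s(p)$ and $z\in W^u(p)$. A *$(w,z)$-pseudotrajectory* runs along $O(w)$ from time $-\infty$, passes $w$, and approaches $p$. It then jumps to a point of $O^-(z)$ and runs along $O(z)$ forever. Since $\omega(w)=\alpha(z)=p$, the jump can be arbitrarily small.

**Proof of part 2.** Let $\mathcal U=\operatorname{Int}^1(\mathrm{OrientSh}\setminus\mathcal B)$. Suppose that $X\in\mathcal U$ has a nontransverse connection from $p$ to $q$. We first find $X_j\to X$ to which Lemma 5 applies.

If one of $p,q$ is a closed orbit, we may assume it is $p$, by reversing time. Apply Lemma 3 with matrices whose eigenvalues are simple and have arguments in $\pi\mathbb Q$. Then (b) holds.

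If both are rest points, apply Lemma 3 at both. Use matrices whose eigenvalues are simple and have distinct real parts, except for conjugate pairs. For large $j$, the leading stable eigenvalues at $p$ and the leading unstable eigenvalues at $q$ cannot both be nonreal. Otherwise Lemma 6, with $D_j=H_j$, would give fields of $\mathcal B$ converging to $X$. So, after passing to a subsequence and possibly reversing time, (a) holds.

By Lemmas 5 and 6, some $Y\in\mathcal U$ has an $\eta$-flat connection $(z,\Delta)$ with $\eta$ good. Take a good point $w\in\Pi$ with $O^+(w)\subset U$. Between $w$ and $z$, every $(w,z)$-pseudotrajectory stays in the compact set
$$O^+(w)\cup p\cup O^-(z)\subset U .$$
Shadow these pseudotrajectories with accuracy tending to $0$. We obtain orbit arcs in $U$ from points $v_j\to w$ to points $x_j$ that follow $z$. Slide the endpoints so that $v_j\in\Pi$ and $x_j\in\Delta$. Then $x_j=A^{t_j}v_j$ with $t_j\ge0$, contradicting Lemma 7. ∎

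**Proof of part 4.** By part 2, it suffices to show that $\mathrm{OrientSh}\cap\mathcal B=\emptyset$ when $\dim M\le3$.

Let $z$ be the connection in the definition of $\mathcal B$. Since $\dim W^u(q)\ge2$, we have $\dim W^s(q)=1$. Since $\dim W^s(p)\ge2$, we have $p\ne q$. Take any $w\in W^s(p)\setminus\{p\}$. Then $w\notin\overline{O(z)}$.

Oriented shadowing of $(w,z)$-pseudotrajectories would give points $x_j$ that follow $z$, with $\operatorname{dist}(w,O(x_j))\to0$. But a sheet of $W^s(q)$ at $z$ is an arc of $O(z)$. By Lemma 1, $O(x_j)=O(z)$ for large $j$, a contradiction. ∎

## 6. Lipschitz shadowing: part 3

We show that every connection $z\in W^u(p)\cap W^s(q)$ of a field $X\in\mathrm{LipSh}$ is transverse.

Let $\xi\in T_z^*M$ annihilate both tangent spaces, and put $\xi_t=\xi\circ(D\phi_t(z))^{-1}$. This covector annihilates $X(\phi_tz)$. It tends to $0$ as $t\to+\infty$, because near $q$ the flow uniformly contracts covectors annihilating $TW^s_{\rm loc}(q)$. Symmetrically, $\xi_t\to0$ as $t\to-\infty$.

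Fix $e\in T_zM$. Put $g(t)=\phi_tz$ for $t<0$, and $g(t)=\phi_t(\exp_z\delta e)$ for $t\ge0$. This is an $O(\delta)$-pseudotrajectory. So, for a constant $C$, it is $C\delta$-shadowed by a point $x_\delta=\exp_z(\delta u_\delta)$, with $|u_\delta|\le C$ and $|h_\delta(t)-t|\le C\delta|t|$.

Let $\delta\to0$ along a sequence for which $u_\delta\to u$. For fixed $t$, in normal coordinates centred at $\phi_tz$,
$$\phi_{h_\delta(t)}x_\delta=\delta\,D\phi_t(z)u+(h_\delta(t)-t)X(\phi_tz)+o(\delta).$$
Subtract $g(t)$, apply $\xi_t$, divide by $\delta$, and pass to the limit. This gives
$$|\xi(u)|\le C|\xi_t|\quad(t<0),\qquad|\xi(u-e)|\le C|\xi_t|\quad(t\ge0).$$
Letting $t\to\mp\infty$ gives $\xi(u)=\xi(u-e)=0$, so $\xi(e)=0$. As $e$ was arbitrary, $\xi=0$. ∎

## 7. Orbital shadowing: part 1

Suppose that a field in the open set $\operatorname{Int}^1(\mathrm{OrbitSh})\cap\mathcal N$ has a nontransverse connection. By Lemmas 3, 5(b) and 6, some field $Y$ in this set has an $\eta$-flat connection $(z,\Delta)$ between closed orbits $p$ and $q$, with $\eta$ good. We again contradict Lemma 7. The extra work is to recover the order of events, which orbital shadowing does not record.

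By Lemma 4 and the Gan–Wen theorem, $Y$ satisfies Axiom A and has no cycles. Its chain recurrent set is therefore hyperbolic and is a finite disjoint union of basic sets. Stable and unstable manifolds are transverse at points of a hyperbolic set. So $z$ is not chain recurrent, and in particular $p\neq q$.

**Choice of $w$.** There is a good point $w\in\Pi$ with $O^+(w)\subset U$ and
$$\alpha(w)\cap W^s(p)\subset p.\tag{2}$$
Start with any small good point $w_0$. If (2) fails, then $p\subset\alpha(w_0)$. So $w_0$ is chain recurrent and lies in the basic set $\Lambda$ containing $p$.

The set $W^u(p)\cap\Lambda$ is dense in $\Lambda$. The local weak unstable manifolds of its points near $w_0$ lie in $W^u(p)$ and cut $E^s$ near $w_0$. Since goodness is open, we obtain a small good point $w\in W^u(p)$. It satisfies (2).

All $(w,z)$-pseudotrajectories lie in the compact set
$$\Gamma=\alpha(w)\cup O(w)\cup p\cup O(z)\cup q .$$
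Orbital shadowing gives points $x_j\in\Delta$ such that $x_j\to z$, the orbits $O(x_j)$ lie in $o(1)$-neighbourhoods of $\Gamma$, and $\operatorname{dist}(w,O(x_j))\to0$.

**The future.** The points $x_j$ follow $z$. Otherwise, along a subsequence,
$$\phi_{s_j}x_j\to y\in\Gamma\setminus\overline{O^+(z)},\qquad s_j\to+\infty .$$
Then $y\in\overline{O(w)}\cup O^-(z)$. From any such point one can return to $z$ with arbitrarily small jumps. So $z$ would be chain recurrent.

**The past.** Write $x_j=x_j^s+x_j^u\in E^s\oplus E^u$. Suppose that $x_j^s=0$ along a subsequence. Then the full orbits $O(x_j)$ would accumulate only on $\overline{O(z)}$. This set does not contain $w$, since $p\ne q$. So $x_j^s\ne0$ for large $j$.

Fix a small $r>0$, and let $k_j\ge0$ be the first integer with $|A^{-k_j}x_j^s|\ge r$. Since $x_j^s\to0$, we have $k_j\to\infty$. For $0\le k\le k_j$, the point $A^{-k}x_j$ is within $\|A^{-1}\|r+o(1)$ of $A^{-k}z$. All these points therefore lie in $\Pi$, and hence on $O(x_j)$.

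A subsequence of $v_j=A^{-k_j}x_j$ converges to a point
$$v\in\Gamma\cap E^s,\qquad r\le|v|\le\|A^{-1}\|r .$$
Thus $v\in W^s(p)\setminus p$. By (2) and $p\ne q$, this forces $v\in O(w)$. The forward orbits of $v$ and $w$ both lie in $U$, so $v=A^kw$ for some $k\in\mathbb Z$. Hence $v$ is good, and $x_j=A^{k_j}v_j$ contradicts Lemma 7. ∎

## Appendix: proof of Lemma 2

Let $\beta$ be a bump function supported in the interior of $\Sigma$ and equal to $1$ near $0$. Put
$$\psi_j(y)=y+\beta(y)(b_j-a_j)+\beta\!\left(\frac{y-a_j}{r_j}\right)\bigl(\sigma_j(y)-y-b_j+a_j\bigr).$$
The last bracket vanishes at $a_j$, and its derivative there tends to $0$. So $\psi_j\to\mathrm{id}$ in $C^1$ if $r_j\to0$ fast enough. For large $j$, the map $\psi_j$ is a diffeomorphism of $\Sigma$, equal to $\sigma_j$ near $a_j$ and to the identity near $\partial\Sigma$.

Let $\chi:[0,\tau]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\tau$. In the chart containing the box, define
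$$\Psi_j(t,y)=(1-\chi(t))\,\phi^j_t(y)+\chi(t)\,\phi^j_t(\psi_jy).$$
Then
$$\partial_t\Psi_j=(1-\chi)X_j(\phi^j_ty)+\chi X_j(\phi^j_t\psi_jy)+\chi'\,(\phi^j_t\psi_jy-\phi^j_ty).$$
Both maps are $C^1$. They converge in $C^1$ to $\phi_t(y)$ and $X(\phi_ty)$ respectively.

For large $j$, therefore, $\Psi_j$ is an embedding. It maps the boundary of $[0,\tau]\times\Sigma$ onto $\partial Q_j$, so its image is $Q_j$. Define $Y_j=\partial_t\Psi_j\circ\Psi_j^{-1}$ on $Q_j$. This field equals $X_j$ near $\partial Q_j$, and we extend it by $X_j$.

The maps $(Y_j-X_j)\circ\Psi_j$ tend to $0$ in $C^1$, and the derivatives $D\Psi_j^{-1}$ are uniformly bounded. Hence $Y_j\to X$. Finally, the curve $t\mapsto\Psi_j(t,y)$ is a $Y_j$-orbit from $y$ to $\phi^j_\tau(\psi_jy)$. ∎
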